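# Classification of solutions of the reflection equation for Belavin's elliptic $R$-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belavin's $R$-matrix is attached to an elliptic curve and a pair of coprime integers $(n,d)$. We classify all matrix solutions of its reflection equation, for every $n$ and $d$. We first show that a formal solution extends to a birational involution of a stable bundle on the curve. The equation then becomes the vanishing of the first cohomology of a Lagrangian sheaf of algebras on $\mathbb P^1$. The solutions form finitely many families, indexed by rigid tuples of unitary involutions with scalar product. For the usual $\mathbb Z_n$-symmetric $R$-matrix and $n\ge4$ there are exactly two families, with $n+1$ and $4$ parameters.

## 1 Introduction

A *$K$-matrix* for a solution $R$ of the quantum Yang–Baxter equation is a non-zero $n\times n$ matrix function $K$ satisfying the *reflection equation*
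$$R_{12}(u-v)K_1(u)R_{21}(u+v)K_2(v)=K_2(v)R_{12}(u+v)K_1(u)R_{21}(u-v).\tag{1.1}$$
The equation goes back to Cherednik [6]. Sklyanin [19] showed that its solutions give integrable boundary conditions for the spin chain defined by $R$. Finding all $K$-matrices for a given $R$ has since been a basic problem of the subject.

We consider Belavin's elliptic $R$-matrix [4]. Fix an elliptic curve $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, coprime integers $n\ge2$ and $d$, and $\eta\in\mathbb C$ with $n\eta\notin\mathbb Z+\tau\mathbb Z$. Choose $X,Y\in GL_n(\mathbb C)$ with $X^n=Y^n=1$ and $YX=e^{2\pi id/n}XY$, and put $T_\alpha=X^{\alpha_1}Y^{\alpha_2}$ for $\alpha\in(\mathbb Z/n)^2$. Then
$$R(u)=\frac1n\sum_\alpha w_\alpha(u)\,T_\alpha\otimes T_\alpha^{-1},\qquad w_\alpha(u)=e^{-2\pi id\alpha_2u/n}\,\phi\Big(u,\eta-\frac{d(\alpha_1+\alpha_2\tau)}n\Big),\tag{1.2}$$
where $\phi(u,w)=\vartheta'(0)\vartheta(u+w)/(\vartheta(u)\vartheta(w))$ and $\vartheta$ is the odd theta function. The usual $\mathbb Z_n$-symmetric model has $d=\pm1$, and $n=2$ gives the eight-vertex model.

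The $K$-matrices of (1.2) are known for $n=2$ [8, 9], and the case $n=3$ was studied by Yamada [21]. For general $n$, particular families were constructed in [11, 7]; see also the recent paper [13]. The corresponding problem for the standard trigonometric $R$-matrix of type $A$ was solved in [18]. To our knowledge, the elliptic problem has remained open for every $n\ge4$. We solve it for all $n$ and $d$.

Our strategy comes from Abedin and Maximov [1]. They classify classical twists by extending a formal equivalence of $r$-matrices to an isomorphism of sheaves on a cubic curve, and by translating twists into Lagrangian subalgebras. We apply both steps to (1.1). Accordingly, we allow $K$ to be any non-zero element of $\operatorname{Mat}_n(\mathbb C(\!(u)\!))$, with no assumption of convergence, regularity or invertibility.

**Theorem A.** *After multiplication by a scalar Laurent series, every $K$-matrix is meromorphic on $\mathbb C$ and satisfies*
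$$K(u+1)=XK(u)X,\qquad K(u+\tau)=e^{2\pi id\tau/n}\,YK(u)Y,\qquad K(u)K(-u)=1.\tag{1.3}$$
*The set of $K$-matrices does not depend on $\eta$.*

We call $K$ and $fT_\alpha KT_\alpha^{-1}$ *equivalent*, where $f$ is any non-zero scalar series. A *type* is a tuple of integers $(\delta;b_1,\dots,b_m)$ such that
$$0<b_i<n,\qquad \delta\equiv d\pmod n,\qquad \delta\equiv\sum b_i\pmod2,\qquad \sum b_i(n-b_i)=n^2-1.\tag{1.4}$$
It is *admissible* if there are $g_1,\dots,g_m\in U(n)$ with
$$g_i^2=1,\qquad \dim\ker(g_i+1)=b_i,\qquad g_1\cdots g_m=e^{\pi i\delta/n}.\tag{1.5}$$
The last equation in (1.4) says that such a tuple is rigid in the sense of Katz [10]. It forces $3\le m\le n+1$, so there are finitely many types when $\delta$ is taken modulo $2n$. Solvability of (1.5) is decided by the explicit linear inequalities of [2, 5].

**Theorem B.** *An admissible type and arbitrary points $p_1,\dots,p_m\in E$ determine an equivalence class of $K$-matrices. It is represented by $\Psi(u)\Psi(-u)^{-1}$, with $\Psi$ as constructed in Section 3.3. Every $K$-matrix arises in this way. The classes of a given type form an $m$-parameter family.*

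For the usual model the list of types is very short.

**Theorem C.** *Let $d=1$. Up to equivalence, the $K$-matrices are exactly the following.*

1. *The matrices $\Psi(u)\Psi(-u)^{-1}$, where $\Psi$ is entire, $\det\Psi\not\equiv0$ and, for some $c\in\mathbb C^*$,*
$$\Psi(u+1)=X\Psi(u),\qquad\Psi(u+\tau)=c\,e^{-2\pi i(n+1)u/n}\,Y\Psi(u).$$
*This is the $(n+1)$-parameter family of type $(n+1;1,\dots,1)$.*
2. *For $n\ge4$, the $4$-parameter family of type*
$$\big(1;\tfrac n2,\tfrac n2,\tfrac n2,\tfrac n2-1\big)\quad(n\text{ even}),\qquad\big(n+1;\tfrac{n-1}2,\tfrac{n-1}2,\tfrac{n-1}2,\tfrac{n-1}2\big)\quad(n\text{ odd}).$$

*Neither family contains the other.*

In view of the constructions in [7, 11, 13], we do not claim these two families as new. The content of Theorem C is that there is nothing else. The theorems have the following further consequences:

- Every non-zero solution of (1.1) is invertible, in contrast with the trigonometric case.
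- The quantum and classical reflection equations have the same solutions (Remark 3.2). Independence of the quantum parameter was observed for the three-state Cremmer–Gervais $R$-matrix in [15].
- For other values of $d$ further families appear. If $n=jd+1$ with $j,d\ge2$, there is one with $j+d+1$ parameters (Section 4.2).

Three other ideas are borrowed. The relation between (1.2) and simple vector bundles is taken from [16]. The factorization $\Psi(u)\Psi(-u)^{-1}$ through a bundle on $\mathbb P^1$ follows Rains's treatment of symmetric elliptic difference equations [17]. Lemma 3.3 is modelled on the fact that exceptional bundles restrict to simple bundles on anticanonical curves; see [12].

## 2 Preliminaries

Let $\iota(u)=-u$, and let $\pi\colon E\to\mathbb P^1$ be the quotient by $\iota$. We write $[p]$ for the divisor of a point $p$ and $\mathbb C_p$ for its skyscraper sheaf. "Generic $u$" means $u$ outside a discrete subset of $\mathbb C$.

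### 2.1 Simple bundles on an elliptic curve

A vector bundle is *simple* if all its endomorphisms are scalar. We use the following facts from [3, 20], which hold over any algebraically closed field of characteristic zero.

- A simple bundle on an elliptic curve is stable, and its rank and degree are coprime. If its degree is positive, then $h^0$ equals the degree.
- Simple bundles with equal rank and determinant are isomorphic. Hence simple bundles of rank $n$ whose degrees agree modulo $n$ differ by tensoring with a line bundle.

Let $\mathcal V$ be the bundle on $E$ whose sections are the $\mathbb C^n$-valued functions with
$$\psi(u+1)=X\psi(u),\qquad\psi(u+\tau)=e^{-2\pi idu/n}\,Y\psi(u).$$
It has degree $d$. Sections of $\mathcal A=\mathcal End\,\mathcal V$ satisfy $a(u+1)=Xa(u)X^{-1}$ and $a(u+\tau)=Ya(u)Y^{-1}$.

The basis $T_\alpha$ splits $\mathcal A$ into $n^2$ pairwise non-isomorphic line bundles of degree $0$. Therefore $\mathcal V$ is simple. For the same reason, any isomorphism $\mathcal V(D)\to\mathcal V(D')$, where $D,D'$ are divisors, is a scalar meromorphic function times some $T_\alpha$.

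Let $H$ be the space of rational homomorphisms $\iota^*\mathcal V\to\mathcal V$. It consists of the meromorphic matrices satisfying the first two equations of (1.3). Expansion at $0$ gives
$$H\otimes_{\mathbb C(E)}\mathbb C(\!(u)\!)=\operatorname{Mat}_n(\mathbb C(\!(u)\!)).\tag{2.1}$$

### 2.2 The $R$-matrix

The function $R$ has simple poles at the lattice points and no other poles. Its residue at $0$ is the flip $P=\frac1n\sum T_\alpha\otimes T_\alpha^{-1}$. It commutes with every $T_\alpha\otimes T_\alpha$, so equivalence preserves (1.1). Moreover,
$$R(u+1)=X_1R(u)X_1^{-1},\qquad R(u+\tau)=e^{-2\pi i\eta}\,Y_1R(u)Y_1^{-1}.\tag{2.2}$$

The *slices* of a tensor $Q\in\operatorname{Mat}_n\otimes\operatorname{Mat}_n$ are the matrices $(\xi\otimes1)Q$, where $\xi$ is a linear form on $\operatorname{Mat}_n$.

**Lemma 2.1.** *Every matrix is a slice of $Q(u)=R(2u)P$, both for generic $u$ and over $\mathbb C(\!(u)\!)$.*

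*Proof.* We have $Q(u)=n^{-2}\sum_\gamma q_\gamma(u)T_\gamma\otimes T_\gamma^{-1}$, where each $q_\gamma$ is a linear combination of the $w_\alpha(2u)$ with roots of unity as coefficients. The $w_\alpha$ have distinct multipliers under the lattice, so they are linearly independent. Thus no $q_\gamma$ vanishes identically. ∎

### 2.3 Parabolic bundles

A *parabolic bundle* will mean a bundle $W$ of rank $n$ on $\mathbb P^1$ with subspaces $S_i\subset W|_{x_i}$ at distinct points $x_1,\dots,x_m$. For a subbundle $W'$ put
$$\delta(W')=2\deg W'+\sum_i\dim(S_i\cap W'|_{x_i}).$$
The parabolic bundle has type $(\delta;b)$ if $\delta(W)=\delta$ and $\dim S_i=b_i$. It is *stable* if $\delta(W')/\operatorname{rk}W'<\delta/n$ for all proper non-zero subbundles $W'$. Stable parabolic bundles have only scalar endomorphisms.

**Theorem 2.2** (Mehta–Seshadri [14]; see [5] for $\mathbb P^1$). *A type is admissible if and only if there is a stable parabolic bundle of that type.*

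This is the correspondence between stable parabolic bundles of parabolic degree zero and irreducible unitary local systems. One gives $S_i$ the weight $1/2$. The parabolic degree $\delta/2$ is cancelled by a twist and one extra point with scalar monodromy $e^{-\pi i\delta/n}$. Tuples (1.5) are automatically irreducible, since taking determinants on an invariant subspace of dimension $r$ gives $n\mid\delta r$.

## 3 The geometry of the reflection equation

### 3.1 Extension of formal solutions

For a formal $K$, equation (1.1) is read over $\mathbb C[\![u,v]\!]$ localized at $uv(u^2-v^2)$. Put
$$M(u,v)=R_{12}(u-v)K_1(u)R_{21}(u+v).$$
Then (1.1) becomes
$$M(u,v)K_2(v)=K_2(v)M(u,-v).\tag{3.1}$$
Under $v\mapsto v+\tau$ the factors $e^{\pm2\pi i\eta}$ from (2.2) cancel. So, as functions of $v$, the slices of $M$ have the quasi-periodicity of $\mathcal A$. Their poles are governed by
$$\operatorname{res}_{v=u}M=-K_2(u)Q(u),\qquad\operatorname{res}_{v=-u}M=Q(u)K_2(u).\tag{3.2}$$

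For $K\in H$ and generic $u$, define
$$N_u=\big\{s\in H^0\big(\mathcal A([u]+[-u])\big)\ \big|\ \operatorname{res}_us=-K(u)Z,\ \operatorname{res}_{-u}s=ZK(u)\text{ for some }Z\in\operatorname{Mat}_n\big\}.$$

**Theorem 3.1.**

1. *Every $K$-matrix is a scalar multiple of an element of $H$.*
2. *A non-zero $K\in H$ is a $K$-matrix if and only if, for generic $u$,*
$$s(v)K(v)=K(v)s(-v)\qquad\text{for all }s\in N_u.\tag{3.3}$$
3. *If $K\in H$ is a $K$-matrix, then $K(u)K(-u)$ is a non-zero even scalar elliptic function.*

*Proof.* *1.* Keep $M$ fixed and consider the linear equation
$$M(u,v)L_2(v)=L_2(v)M(u,-v)\tag{3.4}$$
for $L\in\operatorname{Mat}_n(\mathbb C(\!(v)\!))$. Expand it in $\mathbb C(\!(v)\!)(\!(u)\!)$ and take slices of the coefficients of the powers of $u$. We obtain an equivalent system of equations $s(v)L(v)=L(v)s(-v)$, in which each $s$ is a rational section of $\mathcal A$.

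By (2.1), this linear system is defined over $\mathbb C(E)$. It has the non-zero solution $K$, so it has a non-zero solution $L\in H$.

Multiply (3.4) by $u-v$ and set $v=u$. By (3.2) we get $K_2QL_2=L_2QK_2$. Lemma 2.1 gives $KZL=LZK$ for all matrices $Z$. Hence $K$ and $L$ are proportional.

*2.* By (3.2) and Lemma 2.1, the slices of $M(u,\cdot)$ lie in $N_u$ and realize every $Z$. Since $H^0(\mathcal A)=\mathbb C$, these slices together with $1$ span $N_u$. Thus (3.1) is equivalent to (3.3).

*3.* The residue of (3.3) at $v=-u$ gives $ZK(u)K(-u)=K(-u)K(u)Z$ for all $Z$. So $K(u)K(-u)=K(-u)K(u)$ is a scalar $\kappa(u)$. It is even, and it is elliptic because it is a rational endomorphism of $\mathcal V$.

Suppose that $\kappa=0$. Let $\mathcal I\subset\mathcal V$ be the subbundle whose generic fibre is the image of $K$. Take a generic $u$, so that $\mathcal I|_{\pm u}=\operatorname{im}K(\pm u)$. Choose $s\in N_u$ with $\operatorname{tr}(K(u)Z)\ne0$.

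By (3.3), $s$ preserves $\mathcal I$. Hence $\operatorname{tr}(s|_{\mathcal I})$ is an elliptic function with at most simple poles at $\pm u$. Its residue at $u$ is $-\operatorname{tr}(K(u)Z)\neq0$, since $K(u)Z$ has image in $\mathcal I|_u$. Its residue at $-u$ is zero, since $K(u)$ kills $\mathcal I|_{-u}$. This contradicts the residue theorem. ∎

*Proof of Theorem A.* By Tsen's theorem, the norm $\mathbb C(E)^*\to\mathbb C(\mathbb P^1)^*$ is surjective. We can therefore rescale $K\in H$ so that $\kappa=1$. Condition (3.3) does not involve $\eta$. ∎

*Remark 3.2.* The classical elliptic $r$-matrix is the sum of the terms with $\alpha\ne0$ in (1.2), taken at $\eta=0$. The classical reflection equation is (3.1) with $M$ replaced by $r_{12}(u-v)K_1(u)+K_1(u)r_{21}(u+v)$.

The residue of $r$ is $P-1/n$, so the argument of part 1 again gives $KZL=LZK$. The slices are now the traceless parts of the elements of $N_u$. The trace of an element of $N_u$ is an elliptic function with at most simple poles at $\pm u$, hence even. So the classical equation is also equivalent to (3.3).

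### 3.2 The Lagrangian subalgebra

A *marked bundle* is a bundle $\mathcal U$ of rank $n$ on $E$ with an $\iota$-semilinear involution $\sigma$ of its space of rational sections. Every twist $\mathcal U(D)$ is marked by the same $\sigma$. Matrices satisfying (1.3) correspond to markings of $\mathcal V$ through
$$(\sigma\psi)(u)=K(u)\psi(-u).$$

Let $\mathcal B(\mathcal U)\subset\pi_*\mathcal End\,\mathcal U$ be the sheaf of endomorphisms commuting with $\sigma$. It is a saturated subsheaf of algebras, of rank $n^2$ by Galois descent. It does not change under twists.

**Lemma 3.3.** *For $\mathcal B=\mathcal B(\mathcal U)$ there is an exact sequence*
$$0\to\mathcal B\to\pi_*\mathcal End\,\mathcal U\to\mathcal B^\vee\otimes\omega_{\mathbb P^1}\to0.$$
*In particular, if $h^0(\mathcal B)=1$ and $h^1(\mathcal B)=0$, then $\mathcal U$ is simple.*

*Proof.* By duality for the finite map $\pi$, the form $(a,a')\mapsto\operatorname{Tr}_\pi(\operatorname{tr}(aa')\,du)$ is a perfect $\omega_{\mathbb P^1}$-valued pairing on $\pi_*\mathcal End\,\mathcal U$. For $a,a'\in\mathcal B$, the function $\operatorname{tr}(aa')$ is even and $du$ is odd, so the pairing vanishes.

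Being saturated and of half the rank, $\mathcal B$ is Lagrangian. This gives the sequence. Serre duality then yields $h^0(\mathcal End\,\mathcal U)\le h^0(\mathcal B)+h^1(\mathcal B)$. ∎

**Theorem 3.4.** *A meromorphic matrix satisfying (1.3) is a $K$-matrix if and only if $h^1(\mathcal B(\mathcal V))=0$, or equivalently $\chi(\mathcal B(\mathcal V))=1$.*

*Proof.* Write $\mathcal B=\mathcal B(\mathcal V)$. For generic $u$ the matrix $K(u)$ is invertible, so $\dim N_u=n^2+1$.

The space $H^0(\mathcal B([\pi(u)]))$ consists of those sections $s$ of $\mathcal A([u]+[-u])$ for which $s(v)K(v)=K(v)s(-v)$. Taking the residue at $v=u$ shows that it lies in $N_u$. So (3.3) holds if and only if $h^0(\mathcal B(1))=n^2+1$.

Since $\mathcal V$ is simple, $h^0(\mathcal B)=1$. Hence $\mathcal B\cong\mathcal O\oplus\bigoplus_{j=1}^{n^2-1}\mathcal O(-k_j)$ with all $k_j\ge1$. Each of the conditions $h^0(\mathcal B(1))=n^2+1$ and $h^1(\mathcal B)=0$ says that every $k_j$ equals $1$. ∎

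### 3.3 Chains of modifications

A *chain* at the points $p_1,\dots,p_m\in E$ consists of a bundle $W$ of rank $n$ on $\mathbb P^1$ and bundles
$$\pi^*W=\mathcal U_0\subset\mathcal U_1\subset\dots\subset\mathcal U_m,\qquad\mathcal U_i/\mathcal U_{i-1}\cong\mathbb C_{p_i}^{\,b_i},\quad0<b_i<n.$$
The points need not be distinct. All $\mathcal U_i$ are marked by the involution fixing the rational sections of $W$. The chain is *simple* if its *end* $\mathcal U_m$ is simple. It has type $(\delta;b)$ if $\deg\mathcal U_m=\delta$ and (1.4) holds.

For fixed $W$ and $b$, the chains form a tower of Grassmann bundles $\mathcal Z\to E^m$. Thus $\mathcal Z$ is irreducible, and each fibre $\mathcal Z_p$ is irreducible of dimension $\sum b_i(n-b_i)$. The simple chains form an open subset of $\mathcal Z$.

Let $\mathcal B_i\subset\mathcal End\,W$ be the subalgebra preserving $\mathcal U_1,\dots,\mathcal U_i$. Preserving a $b_i$-dimensional subspace of a fibre imposes at most $b_i(n-b_i)$ linear conditions. Hence $\mathcal B_{i-1}/\mathcal B_i$ is supported at $\pi(p_i)$ and has at most that length. Since $\mathcal B_m\subset\mathcal B(\mathcal U_m)$,
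$$\chi(\mathcal B(\mathcal U_m))\ \ge\ \chi(\mathcal B_m)\ \ge\ n^2-\sum b_i(n-b_i).\tag{3.5}$$

Call the chain *tame* if the points $x_i=\pi(p_i)$ are distinct. A tame chain at given points is the same as a parabolic bundle $(W,S_i)$: sections of $\mathcal U_m$ may have a simple pole at $p_i$ with residue in $S_i$. A $\sigma$-fixed section of $\pi_*\mathcal U_m$ cannot have such a pole, so $(\pi_*\mathcal U_m)^\sigma=W$. It follows that $\mathcal B(\mathcal U_m)$ is the sheaf of parabolic endomorphisms. In particular, equality holds throughout (3.5) for tame chains.

**Lemma 3.5.** *A simple chain of type $(\delta;b)$ determines an equivalence class of $K$-matrices. For such a chain, $\mathcal B(\mathcal U_m)=\mathcal B_m$, $h^1(\mathcal B_m)=0$, and each $\mathcal B_{i-1}/\mathcal B_i$ has length $b_i(n-b_i)$.*

*Proof.* The right-hand side of (3.5) is $1$. The left-hand side is at most $h^0(\mathcal B(\mathcal U_m))=1$. So equality holds throughout, which proves the second sentence.

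Choose an isomorphism $\mathcal U_m\cong\mathcal V(D)$. Let the columns of $\Psi$ be the images of a basis of rational sections of $W$. The induced marking of $\mathcal V$ fixes these columns, so its matrix is
$$K(u)=\Psi(u)\Psi(-u)^{-1}.$$
It is a $K$-matrix by Theorem 3.4. By Section 2.1, other choices give equivalent matrices. ∎

**Lemma 3.6.** *For a type $(\delta;b)$ the following are equivalent:*

1. *it is admissible;*
2. *some parabolic bundle of this type has only scalar endomorphisms;*
3. *there is a simple chain of this type.*

*Proof.* *1 ⟹ 2.* This follows from Theorem 2.2.

*2 ⟹ 3.* Choose points $p_i$ over the $x_i$. The resulting tame chain has $h^0(\mathcal B(\mathcal U_m))=\chi(\mathcal B(\mathcal U_m))=1$. It is simple by Lemma 3.3.

*3 ⟹ 1.* Since $\mathcal Z$ is irreducible, there is a chain that is both simple and tame. A subbundle $W'\subset W$ gives a subbundle of $\mathcal U_m$ of the same rank and of degree $\delta(W')$. As $\mathcal U_m$ is stable, so is the parabolic bundle. Now apply Theorem 2.2. ∎

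For a marked bundle $\mathcal U$, let $\sigma\mathcal U$ be the bundle with the same rational sections and with stalks $(\sigma\mathcal U)_p=\sigma(\mathcal U_{-p})$.

**Lemma 3.7.** *If $\sigma\mathcal U=\mathcal U$, then some twist of $\mathcal U$ is the end of a tame chain with $m\le4$.*

*Proof.* The involution acts on the fibres at the four fixed points of $\iota$. Twisting by such a point changes the sign of the action there. So we may assume that none of these four actions is $-1$.

Put $W=(\pi_*\mathcal U)^\sigma$. The inclusion $\pi^*W\subset\mathcal U$ is an isomorphism away from the fixed points. At a fixed point, a local basis of $\sigma$-eigenvectors shows that the cokernel is the $(-1)$-eigenspace of the fibre. ∎

## 4 The classification theorem and its consequences

The following is the precise form of Theorem B.

**Theorem 4.1.**

1. *For every admissible type $(\delta;b)$ and every $p\in E^m$ there is a simple chain of this type at $p$, unique up to isomorphism. Denote its class of $K$-matrices by $K_{\delta,b,p}$.*
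2. *Every $K$-matrix belongs to some $K_{\delta,b,p}$.*
3. *Admissibility and the class $K_{\delta,b,p}$ are preserved by permutations of the pairs $(b_i,p_i)$, by $\delta\mapsto\delta\pm2n$, and by the flips*
$$(\delta,b_i,p_i)\mapsto(\delta+n,\ n-b_i,\ -p_i).$$
4. *The class $K_{\delta,b,p}$ determines the set $\{\pi(p_1),\dots,\pi(p_m)\}$. It also determines whether these $m$ points are distinct.*

By part 4, the map $p\mapsto K_{\delta,b,p}$ is finite-to-one. Also, of two families with different $m$, neither contains the other. We prove the theorem in Section 5, after deriving its consequences.

### 4.1 The $\mathbb Z_n$-symmetric model

**Lemma 4.2.** *For all coprime $n$ and $d$ there is an admissible type with $m\le4$.*

*Proof.* Let $\mathcal U$ be the simple bundle of rank $n$ with determinant $\mathcal O(d[0])$. Then $\iota^*\mathcal U\cong\mathcal U$. After rescaling, this isomorphism is a marking with $\sigma\mathcal U=\mathcal U$.

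The space $H^1(\mathcal B(\mathcal U))$ is the invariant part of $H^1(\mathcal End\,\mathcal U)=H^1(\mathcal O_E)$, on which $\iota$ acts by $-1$. So $\chi(\mathcal B(\mathcal U))=1$. The tame chain of Lemma 3.7 therefore satisfies (1.4), and Lemma 3.6 applies. ∎

*Proof of Theorem C.* Let $(\delta;b)$ be admissible. We first claim that
$$\delta\equiv1\pmod{2n}\quad\Longrightarrow\quad\sum b_i\ge2n-1.\tag{4.1}$$
We may take $\delta=1$. A simple chain then gives $\deg W+n\le h^0(W)\le h^0(\mathcal U_m)=1$. Since $2\deg W=1-\sum b_i$, the claim follows.

By Theorem 4.1(3), we may assume that $n/2\ge b_1\ge\dots\ge b_m$. If $b_1=n/2$, a flip of $b_1$ lets us also assume $\delta\equiv1\pmod{2n}$. Two cases remain.

*Case 1: $\delta\equiv1\pmod{2n}$.* By (1.4),
$$0\le\sum b_i(n-2b_i)=2n^2-2-n\sum b_i.$$
Together with (4.1), this gives $\sum b_i=2n-1$ and $\sum b_i(n-2b_i)=n-2$.

- If $n$ is odd, each of the $m\ge3$ terms $b_i(n-2b_i)$ is at least $(n-1)/2$, which is impossible.
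- If $n=2$, we get $b=(1,1,1)$, and a flip gives the first type.
- If $n\ge4$ is even, every non-zero term is at least $n-2$. So exactly one $b_i$ differs from $n/2$. The value of $\sum b_i$ then forces $b=(\frac n2,\frac n2,\frac n2,\frac n2-1)$.

*Case 2: $\delta\equiv n+1\pmod{2n}$ and $b_1\le(n-1)/2$.* Flip $b_1$ and apply (4.1). This gives $\sum b_i\ge n-1+2b_1$. Hence
$$n^2-1=\sum b_i(n-b_i)\ \ge\ (n-b_1)(n-1+2b_1)=n^2-1+(b_1-1)(n-1-2b_1).$$
The last product is non-negative, so equality holds. Thus all $b_i$ are equal, and their common value is $1$ or $(n-1)/2$. Then $m=n+1$ or $m=4$ respectively. For $n=3$ these two types coincide.

It remains to see that both types occur. The first is admissible by Lemma 3.6: take $W=\mathcal O^n$ with $n+1$ lines in general position. For $n\ge4$ it has $m\ge5$, so the type provided by Lemma 4.2 must be the second one.

A simple chain of the first type has $\deg W=0$. It also has $h^1(\mathcal End\,W)=0$, by Lemma 3.5. So $W=\mathcal O^n$, and the chain gives an injection $\Psi\colon\mathcal O_E^n\to\mathcal V\otimes\mathcal L$ with $\deg\mathcal L=1$. Conversely, a composition series of the cokernel of any such injection gives a simple chain of the first type. These injections are the matrices $\Psi$ in the statement. The final assertion follows from Theorem 4.1(4). ∎

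*Remark 4.3.* Passing to the dual marked bundle replaces $\mathcal B$ by its opposite algebra. By Theorem 3.4, inverse transposition of $X$, $Y$ and $K$ therefore identifies the $K$-matrices for $d$ with those for $-d$. This covers $d=-1$.

### 4.2 Further families

Let $n=jd+1$ with $j,d\ge2$. Choose linear forms $\ell_0,\dots,\ell_d$ on $\mathbb C^d$ in general position. Identify $\mathbb C^n$ with the cokernel of
$$\mathbb C^d\to(\mathbb C^d)^{\oplus j}\oplus\mathbb C^{\oplus(d+1)},\qquad y\mapsto(y,\dots,y,\ell_0(y),\dots,\ell_d(y)).$$
The summands embed into $\mathbb C^n$ as $j$ subspaces of dimension $d$ and $d+1$ lines. Their dimensions satisfy $\sum b_i=n+d$ and
$$jd(n-d)+(d+1)(n-1)=n^2-1.$$

An endomorphism of $\mathbb C^n$ preserving these subspaces lifts to a block diagonal map preserving $\mathbb C^d$. The transpose of its restriction to $\mathbb C^d$ has every $\ell_i$ as an eigenvector, so that restriction is scalar. Since $\mathbb C^d$ projects onto each summand, the endomorphism is scalar.

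By Lemma 3.6 with $W=\mathcal O^n$, the type $(n+d;d,\dots,d,1,\dots,1)$ is admissible. Its family has $j+d+1$ parameters, a number strictly between $4$ and $n+1$. The smallest example is a $5$-parameter family for $(n,d)=(5,2)$.

## 5 Proof of the classification theorem

### 5.1 Reduction of a marked bundle to a chain

**Lemma 5.1.** *For every marked bundle $\mathcal U$, some twist of $\mathcal U$ is the end of a chain with*
$$\chi(\mathcal B(\mathcal U))\le n^2-\sum b_i(n-b_i).$$

*Proof.* The algebra $\mathcal B(\mathcal U)$ acts faithfully on the rank $n$ bundle $(\pi_*\mathcal U)^\sigma$, so $\chi(\mathcal B(\mathcal U))\le n^2$. We use descending induction on this number.

For $p\in E$ with local parameter $t$, choose a basis $\varepsilon_1,\dots,\varepsilon_n$ of $\mathcal U_p$ and integers $\lambda_i$ such that the $t^{\lambda_i}\varepsilon_i$ form a basis of $(\sigma\mathcal U)_p$.

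Suppose first that at every $p$ all the $\lambda_i$ are equal. Then $\sigma\mathcal U=\mathcal U(D_0)$ for some divisor $D_0$, and $\sigma^2=1$ gives $D_0+\iota D_0=0$. Write $D_0=D-\iota D$. Then $\mathcal U(D)$ is preserved by $\sigma$. Lemma 3.7 gives a tame chain, for which equality holds in (3.5).

Otherwise, fix a point $p$ at which the $\lambda_i$ are not all equal. Put $k=\max\lambda_i$, $J=\{i\mid\lambda_i=k\}$ and $b=|J|$. Let $\mathcal U'\subset\mathcal U$ agree with $\mathcal U$ away from $p$, with stalk
$$\mathcal U'_p=\mathcal U_p\cap\big(t\,\mathcal U_p+t^{1-k}(\sigma\mathcal U)_p\big).\tag{5.1}$$
This stalk has the basis $t\varepsilon_i$ for $i\in J$ and $\varepsilon_j$ for $j\notin J$. So $\mathcal U/\mathcal U'\cong\mathbb C_p^{\,b}$.

Sections of $\mathcal B(\mathcal U)$ preserve both $\mathcal U$ and $\sigma\mathcal U$. Hence $\mathcal B(\mathcal U)\subset\mathcal B(\mathcal U')$ by (5.1). It suffices to show that the quotient has length at least $b(n-b)$. We can then apply the induction hypothesis to $\mathcal U'$ and add one step to its chain.

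For $i\in J$ and $j\notin J$, let $a_{ij}$ send $\varepsilon_i$ to $t^{-1}\varepsilon_j$ and kill the other basis vectors. It preserves $\mathcal U'_p$. It preserves $(\sigma\mathcal U)_p$, because $\lambda_j\le k-1$. We check that it also preserves $(\sigma\mathcal U')_p$.

- If $p\ne-p$, this stalk equals $(\sigma\mathcal U)_p$.
- If $p=-p$, then $\sigma^2=1$ gives $\sum\lambda_i=0$, so $k\ge1$. Applying $\sigma$ to (5.1) shows that $(\sigma\mathcal U')_p$ has the basis $t^{\mu_l}\varepsilon_l$, where $\mu_l=\max(\lambda_l,\min(\lambda_l+1,1-k))$. Thus $\mu_i=k$ and $\mu_j\le k-1$, as required.

If $p\ne-p$, multiply $a_{ij}$ by an elliptic function that equals $1$ at $p$ and vanishes to high order at $-p$. In both cases, $a_{ij}$ now preserves the stalks of $\mathcal U'$, $\sigma\mathcal U'$ and $\sigma\mathcal U$ at $\pm p$.

It follows that $a_{ij}+\sigma a_{ij}\sigma$ lies in the stalk of $\mathcal B(\mathcal U')$ at $\pi(p)$, and that $\sigma a_{ij}\sigma$ preserves $\mathcal U_p$. The polar parts of these $b(n-b)$ elements with respect to $\mathcal U_p$ are therefore $t^{-1}$ times distinct matrix units. So the elements are linearly independent modulo $\mathcal B(\mathcal U)$. ∎

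### 5.2 Specialization of simple chains

Simplicity is not a closed condition on $\mathcal Z$. To pass to a limit we keep the end of the chain simple and let $W$ vary. The invertibility of $K$-matrices makes this possible.

**Lemma 5.2.** *Let $C$ be a smooth curve with a point $0$, and let $p\colon C\to E^m$ be a morphism. Suppose we are given a family of simple chains of type $(\delta;b)$ at $p(z)$, for $z\ne0$. Then there is a simple chain of this type at $p(0)$. After a finite base change, its $K$-matrix is a limit of $K$-matrices of the family.*

*Proof.* Apply Section 2.1 over the algebraic closure of $\mathbb C(C)$. After a finite base change and shrinking $C$ around $0$, we get a line bundle $\mathcal L$ on $E\times C$ and an isomorphism $\mathcal U_m\cong\mathcal V\otimes\mathcal L$ over $C\setminus\{0\}$.

Extend $\mathcal U_m$ over $0$ as $\mathcal V\otimes\mathcal L$. By properness of Grassmannians, $\mathcal U_{m-1},\dots,\mathcal U_0$ extend successively, with $\mathcal U_i/\mathcal U_{i-1}$ a bundle of rank $b_i$ on the graph of $p_i$. By properness of the Quot scheme, $W\subset\pi_*\mathcal U_m$ extends with quotient flat over $C$. Its special fibre $W_0$ is a subsheaf of $\pi_*\mathcal U_m|_{z=0}$. So it is a vector bundle, with the same rank and degree as $W$.

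Since $\mathcal U_m/\mathcal U_0$ is flat over $C$, the map $\pi^*W\to\mathcal U_m$ factors through $\mathcal U_0$ over all of $C$. We obtain a map
$$\pi^*W_0\to\mathcal U_0|_{z=0}\tag{5.2}$$
between bundles of equal rank and degree. It suffices to prove that this map is injective.

Trivialize $\mathcal L$ at the generic point of $E\times\{0\}$. The markings of the family are then given by $K$-matrices $K_z\in H$, rational in $z$, with $K_z(u)K_z(-u)=1$. Taking $z$ as a local parameter at $0$, write $K_z=z^aK'_z$ with $K'_0$ defined and non-zero.

Equation (1.1) is homogeneous and passes to the limit, so $K'_0$ is a $K$-matrix. By Theorem 3.1(3), $K'_0(u)K'_0(-u)\ne0$. Hence $a=0$, and the markings specialize to a marking $\sigma_0$.

The involution $\sigma_0$ fixes the sections of $W_0$. Fixed vectors that are independent over $\mathbb C(\mathbb P^1)$ remain independent over $\mathbb C(E)$. So (5.2) is injective. ∎

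### 5.3 Proof of Theorem 4.1

*1.* By Lemma 3.6, for a suitable $W$ the simple chains form a dense open subset of $\mathcal Z$. Choose a map from a smooth curve to $\mathcal Z$ that meets both this subset and $\mathcal Z_p$. Lemma 5.2 gives a simple chain at $p$.

For uniqueness, take any simple chain of the given type at $p$. The sheaf $\mathcal End\,W/\mathcal B_m$ is torsion, so Lemma 3.5 gives $h^1(\mathcal End\,W)=0$. Thus the degrees of the line summands of $W$ differ by at most $1$. So $W$ is determined by its degree $(\delta-\sum b_i)/2$, and $\dim\operatorname{Aut}W=n^2$.

The group $\operatorname{Aut}W$ acts on the irreducible variety $\mathcal Z_p$, which has dimension $n^2-1$. The stabilizer of a simple chain consists of scalars. Hence the orbit of every simple chain is open, and there is only one such orbit.

*2.* Normalize $K$ as in Theorem A, and apply Lemma 5.1 to the marked bundle $\mathcal V$. We get a simple chain. By Theorem 3.4, $\chi(\mathcal B(\mathcal V))=1$. So Lemma 5.1 and (3.5) give $\sum b_i(n-b_i)=n^2-1$. The chain therefore has a type, which is admissible by Lemma 3.6. Its class of $K$-matrices contains $K$.

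*3.* The operations preserve (1.5). The factors can be reordered at the cost of conjugating them, and a flip replaces $g_i$ by $-g_i$. The shift $\delta\mapsto\delta\pm2n$ amounts to twisting the whole chain by $\pi^*\mathcal O(\pm1)$.

Next consider a tame chain with $p_i\ne-p_i$ for all $i$. Its modifications can be performed in any order. For a flip, let $W'\supset W$ consist of the sections with at most a simple pole at $x_i$ and residue in $S_i$. Then $\pi^*W'$ agrees with $\mathcal U_m$ at $p_i$. At $-p_i$ it lies in $\mathcal U_m([-p_i])$ with quotient $\mathbb C_{-p_i}^{\,n-b_i}$. So the twist $\mathcal U_m([-p_i])$, with the same marking, is the end of a chain for the flipped data.

For arbitrary $p$, choose the curve in part 1 so that its general chain is of this kind. Apply Lemma 5.2 to the original family and to the transformed one. Their $K$-matrices can be chosen proportional, so their limits are proportional as well.

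*4.* Equivalent $K$-matrices have isomorphic sheaves of algebras $\mathcal B$. By Lemma 3.5, the stalk $\mathcal B_x$ is the maximal order $\operatorname{End}W_x$ when $x\notin\{\pi(p_i)\}$. Otherwise it is a proper suborder of $\operatorname{End}W_x$. This determines the set $\{\pi(p_i)\}$.

If exactly one $p_i$ lies over $x$, then $\mathcal B_x$ is the stabilizer of a subspace of $W|_x$. The only orders strictly containing it are two maximal ones. If several $p_i$ lie over $x$, the sheaves $\mathcal B_i$ give a non-maximal order strictly containing $\mathcal B_x$. This distinguishes the two cases. ∎
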